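\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\numberwithin{equation}{section}

\title[Integrals of derivatives of finite Blaschke products]{A short proof of the sharp estimate \\ for integrals of derivatives \\ of finite Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
A.\,D.~Baranov and I.\,R.~Kayumov proved that the largest possible area integral of $|B'|$, where $B$ is a Blaschke product of degree $n$, is of order $\sqrt{\log n}$. Their lower bound depends on a construction of Ba\~nuelos and Moore in the Bloch space. We give a short self-contained proof, in which the lower bound is obtained by repeatedly doubling the degree and applying the Cauchy inequality for Taylor coefficients. We also write down an explicit sequence of Blaschke products with the extremal order of growth.
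\end{abstract}

\maketitle

\section{Introduction}

It has been known since the 1951 paper of S.\,N.~Mergelyan \cite{Mer} that boundedness of an analytic function $f$ in the unit disk $\D$ does not imply the convergence of the integral
$$
I(f)=\int_\D |f'(z)|\,dA(z), \qquad dA(z)=\frac{1}{\pi}\,dx\,dy.
$$
W.~Rudin \cite{Rud} showed that it may diverge for a Blaschke product, and G.~Piranian \cite{Pir} gave explicit examples of bounded functions with $I(f)=\infty$.

How large this integral can be for a finite Blaschke product of a given degree was determined by A.\,D.~Baranov and I.\,R.~Kayumov \cite[Theorem 1]{BK}. The aim of this note is to give an elementary proof of their theorem, in the following form.
\medskip
\\
{\bf Theorem 1.} {\it Let $n\ge 1$. Every Blaschke product $B$ of degree $n$ satisfies
\begin{equation}
\label{up}
I(B)\le 1+\sqrt{\log n},
\end{equation}
and there is a Blaschke product $B$ of degree $n$ for which}
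\begin{equation}
\label{low}
I(B)\ge \frac{1}{16}\big(1+\sqrt{\log n}\big).
\end{equation}

In \cite{BK} the first inequality is stated with an additional factor $\pi$, and the second with an unspecified absolute constant.

The upper bound is easy, and for it we keep the argument of \cite{BK} with a minor change. The difficulty lies in the lower bound. Its proof in \cite{BK} starts from polynomials constructed by R.~Ba\~nuelos and C.\,N.~Moore \cite{BM} in connection with Makarov's law of the iterated logarithm. One estimates their Bloch norms, discards a boundary annulus, interpolates their Taylor coefficients by a Blaschke product, and bounds the resulting error.

Theorem 1 is closely related to the inequalities of E.\,P.~Dolzhenko \cite{Dol} for rational functions. These were extended to John domains in \cite{BK}, and then to $n$-valent functions in domains with rectifiable boundary (see \cite{BK2, BK3, BKZ}); it is \eqref{low} that shows the sharpness of the $L^1$-estimate obtained there. Analogues of Theorem 1 for Besov norms can be found in \cite{BHKZ}. It was observed in \cite{BKZ} that a lacunary polynomial gives an easy lower bound if the uniform norm is replaced by the $BMOA$-norm. For bounded functions, however, both \cite{BKZ} and the recent paper \cite{BDKN} still refer to the proof based on \cite{BM}.

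Our proof stays within the class of finite Blaschke products. We measure their size by a quantity $V$ which is adapted to the substitution $z\mapsto z^2$ and satisfies $V\le 2I$. At the cost of doubling the degree, $V$ can be increased by $a/4-a^2V$, where $a\in(0,1)$ is at our disposal. With the best choice of $a$, each doubling adds at least $1/32$ to $V^2$. This explains the growth $\sqrt{\log n}$. The complete proof of Theorem 1 is given in \S 2.

The doubling step involves the choice of one unimodular constant. In \S 3, which is not needed for Theorem 1, we show that even this choice can be avoided.
\medskip
\\
{\bf Theorem 2.} {\it Put $F_0(z)=z$ and
$$
F_k(z)=z\,\frac{a_kz+F_{k-1}(z^2)}{z+a_kF_{k-1}(z^2)}, \qquad a_k=\frac{1}{4\sqrt{k}}, \quad k\ge 1.
$$
Then $F_k$ is a Blaschke product of degree $2^k$ and $I(F_k)\ge \frac14+\frac{1}{32}\sqrt{k}$.}
\medskip

The ingredients of the construction are classical. The passage from $h$ to $z(a+h)/(1+ah)$ is a step of the algorithm of I.~Schur \cite{Sch}, run backwards. The idea of adding lacunary frequencies one at a time, with a gain of the first order and a loss of the second order, is familiar from the Rudin--Shapiro type construction of J.\,J.\,F.~Fournier \cite{Fou} (see also J.~Clunie \cite{Clu}). That construction proves the theorem of R.\,E.\,A.\,C.~Paley \cite{Pal} in its dual form: every square summable sequence occurs as the sequence of Taylor coefficients, at the places $2^j$, of a bounded analytic function. Paley's theorem could replace \cite{BM} in the argument of \cite{BK}, but one would still have to pass from a bounded function to a Blaschke product. None of these results is used below.
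\bigskip

\section{Estimates for Blaschke products of a given degree}

Recall that the Blaschke products of degree $n$ are exactly the functions which are analytic in a neighbourhood of $\overline{\D}$, are unimodular on the unit circle $\T$, and have $n$ zeros in $\D$. Such a function takes each value in $\D$ exactly $n$ times, so its composition with an automorphism of $\D$ is again a Blaschke product of degree $n$.

Let $m$ be the normalized Lebesgue measure on $\T$. For $f$ analytic in $\D$ put
$$
M(r,f)=\int_\T |f(r\zeta)|\,dm(\zeta), \qquad V(f)=\int_{1/4}^1 M(r,f')\,dr.
$$
In polar coordinates,
\begin{equation}
\label{IV}
I(f)=2\int_0^1 M(r,f')\,r\,dr\ge \frac12\,V(f).
\end{equation}
The lower bound will be obtained by iterating the following lemma.
\medskip
\\
{\bf Lemma 1.} {\it Let $g$ be a Blaschke product of degree $d$ with $g(0)=0$, and let $0<a<1$. Then there is a Blaschke product $B$ of degree $2d$ such that $B(0)=0$ and}
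$$
V(B)\ge \frac a4+(1-a^2)V(g).
$$

\noindent
{\bf Proof.} The function $h(z)=g(z^2)/z$ is a Blaschke product of degree $2d-1$, and $h(0)=0$. Hence, for every $\lambda\in\T$,
\begin{equation}
\label{fam}
B_\lambda(z)=z\,\frac{a+\lambda h(z)}{1+a\lambda h(z)}
\end{equation}
is a Blaschke product of degree $2d$ with $B_\lambda(0)=0$ and $B_\lambda'(0)=a$. In particular,
\begin{equation}
\label{inner}
M(r,B_\lambda')\ge |B_\lambda'(0)|=a.
\end{equation}

Now regard \eqref{fam} as an analytic function of $\lambda$ in the disk $|\lambda|<1/a$. Its Taylor series begins with $az+(1-a^2)g(z^2)\lambda$. So the coefficient of $\lambda$ in $B_\lambda'(z)$ is $2(1-a^2)zg'(z^2)$, and the Cauchy inequality gives
$$
\int_\T |B_\lambda'(z)|\,dm(\lambda)\ge 2(1-a^2)\,|zg'(z^2)|.
$$
Taking the mean over the circle $|z|=r$, we get
\begin{equation}
\label{outer}
\int_\T M(r,B_\lambda')\,dm(\lambda)\ge (1-a^2)\,2r\,M(r^2,g').
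\end{equation}
Use \eqref{inner} for $1/4<r<1/2$ and \eqref{outer} for $1/2<r<1$. Then
$$
\int_\T V(B_\lambda)\,dm(\lambda)\ge \frac a4+(1-a^2)\int_{1/2}^1 M(r^2,g')\,2r\,dr=\frac a4+(1-a^2)V(g).
$$
Thus one of the functions $B_\lambda$ has the required property.
\bigskip

\noindent
{\bf Proof of Theorem 1.} {\bf Estimate from below.} Start with $g_0(z)=z$, for which $V(g_0)=3/4$. Given $g_k$ with $v=V(g_k)\ge 3/4$, apply Lemma 1 with $a=1/(8v)$ and denote the result by $g_{k+1}$. Then
$$
V(g_{k+1})\ge v+\frac{1}{64v}, \qquad\text{whence}\qquad V(g_{k+1})^2\ge V(g_k)^2+\frac1{32}.
$$
By induction, $g_k$ is a Blaschke product of degree $2^k$ and $V(g_k)^2\ge (18+k)/32$. Choose $k$ so that $2^k\le n<2^{k+1}$. Since $\log n<k+1$, it follows from \eqref{IV} that
$$
I(g_k)>\frac12\sqrt{\frac{1+\log n}{32}}\ge \frac1{16}\big(1+\sqrt{\log n}\big).
$$
To make the degree equal to $n$, multiply $g_k$ by $\big(\frac{s-z}{1-sz}\big)^{n-2^k}$, $0<s<1$. As $s\to1$, these products and their derivatives converge in $\D$ to $g_k$ and $g_k'$, respectively. By Fatou's lemma, they satisfy \eqref{low} when $s$ is close to $1$.
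\medskip
\\
{\bf Estimate from above.} Let $B(z)=\sum_{j\ge0} b_jz^j$ be a Blaschke product of degree $n$. Since $B$ covers the disk $n$ times and $\sum_{j\ge 0}|b_j|^2=1$, we have
$$
\int_\D|B'|^2\,dA=n, \qquad \int_\D|B'(z)|^2(1-|z|^2)\,dA(z)=\sum_{j\ge1}\frac{j}{j+1}|b_j|^2\le1.
$$
The annulus $E=\{z\in\D: 1-|z|^2<1/n\}$ has measure $A(E)=1/n$. The Cauchy--Schwarz inequality, applied on $E$ and on its complement, yields
$$
I(B)\le \big(nA(E)\big)^{1/2}+\bigg(\int_{\D\setminus E}\frac{dA(z)}{1-|z|^2}\bigg)^{1/2}=1+\sqrt{\log n}.
$$
This is \eqref{up}, and the proof of Theorem 1 is complete.
\bigskip

\section{Proof of Theorem 2}

We write $\widehat f(j)$ for the Taylor coefficients of $f$ and use the well-known inequality (cf. \cite{BKZ})
\begin{equation}
\label{lac}
I(f)\ge\frac14\sum_{j\ge0}|\widehat f(2^j)|.
\end{equation}
To check it, note that $rM(r,f')\ge N|\widehat f(N)|r^N$ and $2N\int_{1-1/N}^{1-1/(2N)}r^N\,dr\ge 1/4$ for every $N\ge1$. For $N=2^j$ these intervals of integration do not overlap, so \eqref{lac} follows from the equality in \eqref{IV}.

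The function $F_k$ is given by \eqref{fam} with $g=F_{k-1}$, $a=a_k$ and $\lambda=1$. Therefore it is a Blaschke product of degree $2^k$ with real coefficients, $F_k(0)=0$ and $\widehat F_k(1)=a_k$. Since $h(z)=F_{k-1}(z^2)/z$ is odd, the even part of $F_k$ is
$$
\frac{F_k(z)+F_k(-z)}{2}=\frac{(1-a_k^2)F_{k-1}(z^2)}{1-a_k^2h(z)^2}=F_{k-1}(z^2)-u(z),
$$
where
$$
u(z)=a_k^2\,F_{k-1}(z^2)\,\frac{1-h(z)^2}{1-a_k^2h(z)^2}.
$$
For $|w|\le1$ and $0\le b<1$ one has $|1-w|\le|1-bw|+1-b\le2|1-bw|$. Hence $|u|\le 2a_k^2$ in $\D$, and so $\sum_{j=1}^k|\widehat u(2^j)|\le 2a_k^2\sqrt k$ by the Cauchy--Schwarz inequality and the Parseval identity.

Put $S_k=\sum_{j=0}^k\widehat F_k(2^j)$. Since $\widehat F_k(2^j)=\widehat F_{k-1}(2^{j-1})-\widehat u(2^j)$ for $j\ge1$, we obtain
$$
S_k\ge a_k+S_{k-1}-2a_k^2\sqrt k=S_{k-1}+\frac1{8\sqrt k}.
$$
As $S_0=1$, this gives $S_k\ge1+\sqrt k/8$. Theorem 2 now follows from \eqref{lac}.
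\bigskip

\begin{thebibliography}{99}

\bibitem{BM} R.~Ba\~nuelos, C.\,N.~Moore, Mean growth of Bloch functions and Makarov's law of the iterated logarithm, {\it Proc. Amer. Math. Soc.} {\bf 112} (1991), 851--854.

\bibitem{BDKN} A.\,D.~Baranov, A.\,Yu.~Dyutin, I.\,R.~Kayumov, S.\,R.~Nasyrov, Sharp estimates of norms of finite Blaschke products in Bloch and Besov spaces, arXiv:2612.48823.

\bibitem{BHKZ} A.~Baranov, M.~Hartz, I.~Kayumov, R.~Zarouf, Analytic capacities in Besov spaces, {\it J. Funct. Anal.} {\bf 287} (2024), no.~8, 110564.

\bibitem{BK} A.\,D.~Baranov, I.\,R.~Kayumov, Estimates for the integrals of derivatives of rational functions in multiply connected domains in the plane, {\it Izv. Math.} {\bf 86} (2022), no.~5, 839--851; arXiv:2112.01391.

\bibitem{BK2} A.\,D.~Baranov, I.\,R.~Kayumov, Dolzhenko's inequality for $n$-valent functions: from smooth to fractal boundaries, {\it Uspekhi Mat. Nauk} {\bf 77} (2022), no.~6, 205--206.

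\bibitem{BK3} A.\,D.~Baranov, I.\,R.~Kayumov, Estimates for integrals of derivatives of $n$-valent functions and geometric properties of domains, {\it Sb. Math.} {\bf 214} (2023), no.~12, 1674--1693.

\bibitem{BKZ} A.~Baranov, I.~Kayumov, R.~Zarouf, Bernstein-type inequalities for mean $n$-valent functions, {\it J. Approx. Theory} (2025), 106200; arXiv:2410.04308.

\bibitem{Clu} J.~Clunie, On the derivative of a bounded function, {\it Proc. London Math. Soc.} {\bf 14A} (1965), 58--68.

\bibitem{Dol} E.\,P.~Dolzhenko, Rational approximations and boundary properties of analytic functions, {\it Mat. Sb.} {\bf 69(111)} (1966), 497--524.

\bibitem{Fou} J.\,J.\,F.~Fournier, An interpolation problem for coefficients of $H^\infty$ functions, {\it Proc. Amer. Math. Soc.} {\bf 42} (1974), 402--408.

\bibitem{Mer} S.\,N.~Mergelyan, On an integral connected with analytic functions, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 15} (1951), 395--400.

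\bibitem{Pal} R.\,E.\,A.\,C.~Paley, On the lacunary coefficients of power series, {\it Ann. of Math.} {\bf 34} (1933), 615--616.

\bibitem{Pir} G.~Piranian, Bounded functions with large circular variation, {\it Proc. Amer. Math. Soc.} {\bf 19} (1968), 1255--1257.

\bibitem{Rud} W.~Rudin, The radial variation of analytic functions, {\it Duke Math. J.} {\bf 22} (1955), 235--242.

\bibitem{Sch} I.~Schur, \"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind, {\it J. Reine Angew. Math.} {\bf 147} (1917), 205--232.

\end{thebibliography}

\end{document}
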